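\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Tp}{T_{\rm poly}}
\newcommand{\Dp}{D_{\rm poly}}
\newcommand{\Grav}{\mathsf{Grav}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\sM}{\mathsf M}
\newcommand{\Mc}{\mathsf M_\circlearrowright}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sG}{\mathsf G}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
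\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Gravity formality from divergence-free multivector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Campos and Ward that Willwacher's cyclic formality morphism extends to a homotopy Gravity quasi-isomorphism, on every oriented manifold with a volume form. We first build the extension on divergence-free multivector fields, where Kontsevich's angle forms suffice. It then lifts to all of $\Tp[u]$, because the graphs that vanish on such fields form an acyclic complex. The same induction proves that the operad $\Mc$ is formal.
\end{abstract}

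\maketitle
\tableofcontents

\section*{Introduction}

Kontsevich's formality theorem \cite{Kon03} compares two Lie algebras attached to a manifold $M$, the multivector fields $\Tp$ and the multidifferential operators $\Dp$. It provides a $\Lie_\infty$ quasi-isomorphism between them whose coefficients are integrals over configuration spaces. Both sides carry more than a bracket. Tamarkin \cite{Tam98} found a formality morphism respecting the Gerstenhaber structures up to homotopy, Willwacher \cite{Wil16} showed that Kontsevich's own morphism extends to one, and Campos \cite{Cam17} added the BV operator that comes with a volume form.

A volume form also singles out the subcomplex $\Dp^\sigma$ of cyclically invariant operators. The cyclic formality conjecture \cite{Sho99} was settled by Willwacher \cite{WC12}, who constructed a $\Lie_\infty$ quasi-isomorphism
\[
\cU\colon(\Tp[u],u\dv)\longrightarrow(\Dp^\sigma,d_{\rm Hoch}).
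\]
The additional structure is now governed by Getzler's Gravity operad \cite{Get94}, which acts strictly on the source. The target is an algebra over a dg operad $\Mc$ of planar trees, with homology $\Grav$, introduced by Ward \cite{War16}. Ward asked whether $\cU$ respects these structures. Campos and Ward \cite{CW18} answered with two theorems, of which the second is their main result. We give a shorter proof of both.

\begin{thmA}
There is a quasi-isomorphism of operads $\alpha\colon\Grav_\infty\to\Mc$ whose restriction to $\Lie_\infty$ is the Gerstenhaber bracket.
\end{thmA}

\begin{thmB}
Let $M$ be an oriented smooth manifold with a volume form. Give $\Tp[u]$ its strict Gravity structure, and give $\Dp^\sigma$ the $\Grav_\infty$ structure pulled back along $\alpha$. Then Willwacher's $\Lie_\infty$ quasi-isomorphism extends to a $\Grav_\infty$ quasi-isomorphism $(\Tp[u],u\dv)\to(\Dp^\sigma,d_{\rm Hoch})$.
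\end{thmB}

As in \cite{CW18}, the map $\alpha$ is produced by the proof and does not depend on $M$. The restriction of the extension to $\Lie_\infty$ is equal to Willwacher's morphism, and not merely homotopic to it.

Two observations shorten the argument. The first is that $u$ can be ignored. On divergence-free multivector fields, $\cU$ is Kontsevich's morphism. The graphs that vanish on these fields are those with a tadpole or a power of $u$, and they form an acyclic complex (Proposition \ref{acyclic}). So an extension on divergence-free inputs lifts to $\Tp[u]$, with $\cU$ as its prescribed Lie part. The second observation is that the cyclically invariant chains on configuration spaces of discs, on which $\Mc$ acts tautologically, already have homology $\Grav$ (Proposition \ref{torsor}). An induction on arity (Lemma \ref{lift}) then produces $\alpha$ and the extension together.

This removes several parts of the proof in \cite{CW18}: operads in mixed complexes and their cyclic homology, the comparison with cacti, the two auxiliary bimodules of chains without boundary points, the zig-zag theorem for torsors, and the analysis of the weight forms of tadpoles and of $u$ on arbitrary chains. We do not use the BV or braces formality theorems. The price is that the new local coefficients are defined by a recursion, and not all by a single integral formula.

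The general strategy of mapping a bimodule of chains to graphs and then to operators is that of \cite{Wil16,Cam17,CW18}, and our bimodule $\sC^\sigma$ is one of the intermediate objects of \cite{CW18}. Lemma \ref{lift}(a) is a relative form of the torsor principle of Campos and Willwacher \cite{CW16}; see \cite{Wil15} for a related extension argument without cyclic symmetry. Proposition \ref{weights} combines the configuration space integrals of \cite{Kon03,Wil16} with the invariance argument of Felder and Shoikhet \cite{FS00}. Modelling $\Grav$ by rotation-invariant chains goes back to \cite{KSV95,Wes08}; see also \cite{DH18}. To our knowledge, the two observations above and their use here are new.

\subsection*{Organization}
Section \ref{s1} contains the lifting lemma. Section \ref{s2} states the results we quote and sets up two models of $\Grav$. Section \ref{s3} computes the homology of the chain bimodule and proves Theorem A. Section \ref{s4} constructs the extension locally, and Section \ref{s5} deduces Theorem B.

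\subsection*{Notation and conventions}
We work over $\R$ with cohomological grading. A $p$-chain has degree $-p$, a $p$-vector field has degree $p$, the variable $u$ has degree $2$, and Lie brackets have degree $-1$. Symmetric operads and their bimodules vanish in arity $0$, and quasi-isomorphisms between them are understood in arities $\geq2$. We write $C_*$ for the semi-algebraic chains of \cite{HLTV11}. Configuration spaces are oriented as in \cite{WC12}, other signs follow the Koszul rule, and $\pm$ marks a sign whose value plays no role. The main objects are these.

\begin{center}
\begin{tabular}{c|l|c}
Notation & Elements & Section\\ \hline
$\sM\supset\Mc$ & planar trees & \ref{dpoly}\\
$\sQ$ & rotation-invariant chains in the plane & \ref{models}\\
$\sG$ & graphs killed by the rotation operator & \ref{models}\\
$\sC\supset\sC^\sigma$ & chains of configurations in discs & \ref{discs}\\
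$\sN\twoheadrightarrow\sN_0$ & graphs acting on $\Tp[u]$, resp.\ on $\ker\dv$ & \ref{graphs}
\end{tabular}
\end{center}

\section{Homotopy morphisms and operadic bimodules}\label{s1}

The operad $\Grav$ is Koszul \cite{Get95}. Let $K$ be its Koszul dual cooperad and let $\iota\colon\Grav_\infty=\Omega K\to\Grav$ be the resolution. We have $\Lie_\infty=\Omega K_{\Lie}$ for a subcooperad $K_{\Lie}\subset K$ with one basis element $c_n$ in each arity. The differential of $K$ is zero, and $K(1)=\R c_1$. We call the restriction of a map to $K_{\Lie}$ its \emph{Lie part}. An operad map $\Omega K\to\cP$ is identified with its restriction to generators, a twisting morphism $K\to\cP$.

\begin{definition}
Let $\cN$ be a $\cP$--$\cQ$ bimodule, and let $\alpha\colon K\to\cP$ and $\beta\colon K\to\cQ$ be twisting morphisms. A \emph{homotopy morphism from $\beta$ to $\alpha$ in $\cN$} is an equivariant map $F\colon K\to\cN$ of degree $0$ such that
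\[
\partial F=F\star\beta-\alpha\circledast F.
\]
Here $F\star\beta$ is the composite $K\to K\circ_{(1)}K\to\cN\circ_{(1)}\cQ\to\cN$, and $\alpha\circledast F$ is the composite $K\to K\circ K\to\cP\circ\cN\to\cN$. The same definition applies to $K_{\Lie}$.
\end{definition}

For $\cN=\Hom(A^{\otimes\bullet},Z)$ this is the usual notion of a $\Grav_\infty$ morphism $A\to Z$; see \cite[Chapter 10]{LoV12}. The cocycle $\one=F(c_1)$ defines chain maps
\[
l\colon\cP\to\cN,\quad p\mapsto p(\one,\dots,\one),
\qquad\qquad
r\colon\cQ\to\cN,\quad q\mapsto\one\circ q.
\]
Say that $p\in H(\cP)$ \emph{matches} $q\in H(\cQ)$ if $l(p)=r(q)$. Matching is preserved by composition: if $p,p'$ match $q,q'$, then in homology
\begin{equation}\label{match}
l(p\circ_ip')=p(\one,\dots,\one\circ q',\dots,\one)=l(p)\circ_iq'=r(q\circ_iq').
\end{equation}

\begin{lemma}\label{lift}
Fix a twisting morphism $\beta\colon K\to\cQ$.
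\begin{enumerate}
\item[(a)] Suppose that a twisting morphism $\alpha$, and a homotopy morphism $F$ from $\beta$ to $\alpha$ in $\cN$, are given on $K_{\Lie}$. If $l$ is a quasi-isomorphism, then both extend to $K$. If $r$ and $\beta\colon\Omega K\to\cQ$ are also quasi-isomorphisms, then so is $\alpha\colon\Omega K\to\cP$.
\item[(b)] Let $\rho\colon\cN\to\cN'$ be a surjective quasi-isomorphism of bimodules, and let $F'\colon K\to\cN'$ be a homotopy morphism from $\beta$ to $\alpha$. Then every homotopy morphism $K_{\Lie}\to\cN$ lifting the Lie part of $F'$ extends to a homotopy morphism lifting $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In arity $n\geq2$ the equations for $\alpha$ and $F$ read
\begin{equation}\label{arity}
\partial\alpha_n=x_n,\qquad \partial F_n+l\alpha_n=r\beta_n+y_n,
\end{equation}
where $x_n$ and $y_n$ involve only lower arities. They say that $\alpha$ and $F$ define chain maps out of the operad $\Omega K$ and the quasi-free bimodule $\Omega K\circ K\circ\Omega K$. Suppose that they hold below arity $n$. The differentials of these two objects square to zero, so
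\begin{equation}\label{bianchi}
\partial x_n=0,\qquad \partial(r\beta_n+y_n)=lx_n.
\end{equation}
Since $K_{\Lie}$ is a subcooperad, the given data solve \eqref{arity} on $K_{\Lie}(n)$. It remains to solve \eqref{arity} on an $S_n$-stable complement $V$ of $K_{\Lie}(n)$. The functor $\Hom_{S_n}(V,-)$ is exact.

(a) By \eqref{bianchi}, the right-hand sides of \eqref{arity} form a cocycle with values in the cone of $l$. The cone is acyclic, and a primitive is a solution $(\alpha_n,F_n)$. On a generator $g$ of $\Grav$ the terms $x_n$ and $y_n$ vanish, so $\alpha(g)$ matches $\beta(g)$. By \eqref{match} we get $l\alpha=r\beta$ on $H(\Omega K)=\Grav$, which gives the last claim.

(b) Take any equivariant lift $F_n$ of $F'_n$ on $V$. By \eqref{bianchi}, its defect in the second equation of \eqref{arity} is a cocycle with values in the acyclic complex $\ker\rho$. Subtract a primitive from $F_n$.
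\end{proof}

\section{Cyclic formality and gravity structures}\label{s2}

\subsection{Multivector fields}
Let $\FM(n)$ be the Fulton--MacPherson space of $n$ points in the plane. Its homology is $\Ger(n)$, and rotation of the plane induces a derivation $R$ of $\Ger$. For $n\geq2$ one has $\Grav(n)=\ker R=\im R\subset\Ger(n)$ \cite{Get94}. On $\Tp$, an operation $p\in\Ger$ satisfies $[\dv,p]=Rp$. Hence $\Grav$ acts $u$-linearly on $(\Tp[u],u\dv)$. This is the strict structure in Theorem B.

\subsection{Multidifferential operators}\label{dpoly}
Let $\mathcal O$ be a non-symmetric dg operad with a Maurer--Cartan element $\mu=\sum_{m\geq2}\mu_m$. It need not have a unit and may have operations of arity $0$. The minimal operad $\sM$ of \cite{KS00} acts on
\[
\Big(\prod_{m\geq0}\mathcal O(m)[-m],\ \partial+[\mu,-]\Big)
\]
by composing along planar trees. If $\mathcal O$ is cyclic, with cyclic generator $\sigma$, we call $x\in\mathcal O(m)$ \emph{invariant} when $\sigma x=(-1)^mx$. We quote the following from \cite{KS00} and from \cite{War16}, in particular Theorem C there.
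\begin{enumerate}
\item[(M1)] $H(\sM)=\Ger$, generated by the cup product and the Gerstenhaber bracket.
\item[(M2)] The dg suboperad $\Mc\subset\sM$ contains the bracket. If $\mu$ is invariant, then $\Mc$ preserves the subcomplex of invariants.
\item[(M3)] The inclusion identifies $H(\Mc)$ with $\Grav\subset\Ger$.
\end{enumerate}
For (M3), recall that $\Mc$ is the image of an operator on $\sM$ that induces $R$. So the image of $H(\Mc)$ contains $\im R$, and Ward's computation $H(\Mc)\cong\Grav$ gives the rest by dimension.

The multidifferential operators on $M$ form a cyclic operad, where $\sigma$ permutes the arguments of $\int_Mf_0\,P(f_1,\dots,f_m)$. Taking for $\mu$ the product of functions gives the $\Mc$-algebra $\Dp^\sigma$.\footnote{As in \cite{WC12}, operators are not required to vanish on constants. This matters, since $\cU_1(uf)$ is a nonzero multiple of $(f_1,f_2)\mapsto ff_1f_2$.}

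\subsection{Willwacher's morphism}\label{will}
For $2n+m\geq2$, let $\HH_{n,m}$ be Kontsevich's compactified space of $n$ bulk points in a disc and $m+1$ cyclically ordered boundary points $0,\dots,m$, modulo conformal automorphisms. It has dimension $2n+m-2$. For a bulk point $a$ and another point $b$, let $\phi_{ab}\in\R/\mathbb Z$ be the angle at $a$ from the geodesic towards the boundary point $0$ to the geodesic towards $b$. On $\FM(n)$, the same symbol denotes the Euclidean direction from $a$ to $b$.

A \emph{Kontsevich graph} has bulk vertices $a$, each with an exponent $j_a\geq0$, and boundary vertices $1,\dots,m$. Its edges are odd, start at bulk vertices, and may be tadpoles. Write multivector fields on $\R^d$ as functions of coordinates $y^s$ and odd variables $\xi_s$, and put
\[
\tau_{ab}=\sum_s\Big(\frac{\partial}{\partial\xi_s}\Big)_{a}\Big(\frac{\partial}{\partial y^s}\Big)_{b},
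\]
so that $\tau_{aa}$ is the divergence at $a$. A graph acts as follows. Place at $a$ the coefficient of $u^{j_a}$ in the $a$-th input, and place functions at the boundary vertices. Apply $\tau_{ab}$ for each edge $a\to b$, multiply, and set $\xi=0$.

On $\R^d$, Willwacher's morphism \cite{WC12} is
\[
\cU_n=\sum_{m,\Gamma}\Big(\int_{\HH_{n,m}}\omega_\Gamma\Big)\,\Gamma .
\]
The form $\omega_\Gamma$ has a factor $d\phi_{ab}$ for each edge with $a\neq b$. It has a further factor for each tadpole and each power of $u$ at a vertex $a$. All we need to know about such a factor is that it depends only on $a$ and the boundary points.

We also quote Kontsevich's vanishing lemmas \cite[\S6.6, \S7.3]{Kon03}.
\begin{enumerate}
\item[(V1)] For $j\geq3$, every product of forms $d\phi_{ab}$ has integral $0$ over $\FM(j)$.
\item[(V2)] The integral of $d\phi_{az}\,d\phi_{zb}$ over the position of a bulk point $z$ is $0$. Here $a$ is a bulk point, and $b$ is a bulk or boundary point, possibly equal to $a$.
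\item[(V3)] A tadpole-free graph with exponents $0$, in which each bulk vertex has one outgoing edge, has integral $0$ over $\HH_{j,m}$ unless $(j,m)$ is $(0,2)$ or $(1,1)$. These two cases give the product of functions and the action of a vector field.
\end{enumerate}
Statement (V3) follows from the others: a count of degrees gives $j+m=2$, and (V2) excludes $(2,0)$.

Finally, the maps $\pi_k\colon\FM(n+k)\to\FM(n)$ for $n\geq2$, and $\pi_k\colon\HH_{n+k,m}\to\HH_{n,m}$, which forget $k$ \emph{internal} bulk points, are oriented semi-algebraic bundles \cite{LV14,Wil16}. We write $\pi_k^{-1}c$ for the chain swept out by the fibres over a chain $c$. Its boundary is $\pi_k^{-1}\partial c$ plus the chain swept out by the boundaries of the fibres. If $c$ is an operadic composite of two chains, then $\pi_k^{-1}c$ is the sum of the composites obtained by distributing the internal points between the two factors.

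\subsection{Two models of the Gravity operad}\label{models}
The complex $\Graphs(n)$ consists of series of undirected graphs without tadpoles. They have $n$ labelled external vertices and any number of internal vertices of valence $\geq3$, and every component contains an external vertex. Kontsevich's formality theorem for the little discs \cite{Kon99,LV14} gives quasi-isomorphisms of operads
\[
C_*(\FM)\xrightarrow{\ \kappa\ }\Graphs\longleftarrow\Ger ,
\]
which induce the standard identification on homology. The second map involves no internal vertices. The weight in $\kappa(c)$ of a graph with $k$ internal vertices is the integral over $\pi_k^{-1}c$ of the product of its edge forms $d\phi_{ab}$.

On graphs, let $R$ be the sum over all ways of adding an edge between two distinct vertices. This is a derivation of square zero. It kills the bracket, so it commutes with the differential, and it extends the operator $R$ on $\Ger$. Thus $\sG=\ker R\subset\Graphs$ is a dg suboperad containing $\Grav$.

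On chains, let $Rc$ be the image of $[S^1]\times c$ under the rotation action. Put $\sQ(n)=RC_*(\FM(n))$ for $n\geq2$, and let $\sQ(1)$ be spanned by the unit. We will use the following \emph{shear principle}. If $\gamma\colon X\to S^1$ is semi-algebraic and $c$ is a chain in $X$, then the map $(g,x)\mapsto(\gamma(x)g,x)$ fixes $[S^1]\times c$. Indeed, for each cell $e$ of $c$ it maps $S^1\times e$ to itself, preserving orientation.

The angle $\phi_{12}$ splits $\FM(n)=S^1\times Y_n$ equivariantly, where $Y_n=\phi_{12}^{-1}(0)$. By the shear principle,
\[
\sQ(n)=[S^1]\times C_*(Y_n),\qquad Ra\circ_iRb=R(a\circ_iRb).
\]
So $\sQ$ is a dg suboperad of $C_*(\FM)$ containing the fundamental chains $[\FM(n)]$. By the K\"unneth formula, the inclusion identifies $H(\sQ)$ with $\im R=\Grav$.

\begin{lemma}\label{QG}
The map $\kappa$ sends $\sQ$ to $\sG$, and $\sQ\to\sG\leftarrow\Grav$ are quasi-isomorphisms.
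\end{lemma}

\begin{proof}
The forms $d\phi_{ab}$ are rotation-invariant, and each contracts to $1$ with the generator of rotation. Hence $\kappa R=R\kappa$, as observed in \cite{GS10}, and $\kappa(\sQ)\subset\sG$.

Let $n\geq2$. Deleting the edge between the external vertices $1$ and $2$ defines an operator $h$ on $\Graphs(n)$ with $hR+Rh=1$. Thus $\ker R=\im R$. Grade graphs by $w=\#\text{edges}-\#\text{internal vertices}\geq0$. The differential preserves $w$ and $R$ raises it by one. We obtain $\sG_0=0$ and, up to a shift, exact sequences of complexes
\[
0\to\sG_w\to\Graphs_w\xrightarrow{R}\sG_{w+1}\to0 .
\]
The same holds for $\Grav\subset\Ger$. By the five lemma and induction on $w$, the map $\Grav\to\sG$ is a quasi-isomorphism. Now $H(\sQ)$ and $H(\sG)$ both embed in $\Ger$ with image $\Grav$, so $\kappa\colon\sQ\to\sG$ is a quasi-isomorphism too.
\end{proof}

\begin{corollary}\label{beta}
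There is a quasi-isomorphism $\beta\colon\Grav_\infty\to\sQ$ with Lie part $c_n\mapsto[\FM(n)]$. There is also a homotopy morphism $E$ from $\iota$ to $\kappa\beta$ in $\sG$ whose Lie part is the identity.
\end{corollary}

\begin{proof}
The fundamental chains define a map $\Lie_\infty\to\sQ$ \cite{Kon03}. By (V1), its composite with $\kappa$ is the strict bracket. Apply Lemma \ref{lift}(a) to the $\sQ$--$\Grav$ bimodule $\sG$, with $\one$ the unit.
\end{proof}

\section{Cyclic chains on discs and formality of $\Mc$}\label{s3}

\subsection{Configuration spaces of points}\label{discs}
A point of $\HH_{n,m}$ is a tree of discs joined at boundary nodes. A cluster of colliding bulk points is recorded as a Fulton--MacPherson configuration in the tangent plane at the point of collision. Gluing discs at boundary points and relabelling the boundary points cyclically make these spaces a non-symmetric cyclic operad, in which the sets of bulk labels add up; see \cite{WC12,Cam17}. The relabelling $\sigma$ multiplies the orientation of $\HH_{n,m}$ by $(-1)^m$.

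One can also insert $b\in\FM(k)$ at the bulk point $i$ of $a\in\HH_{n,m}$, using the direction towards the boundary point $0$ as reference. Insertion commutes with gluing. Since $\sigma$ changes the reference direction by some angle $\gamma_i(a)$, we have
\begin{equation}\label{rot}
\sigma(a\circ_ib)=\sigma(a)\circ_i\big(\gamma_i(a)\,b\big).
\end{equation}
By the shear principle, $\sigma$ commutes with the insertion of chains from $\sQ$.

The chain $\mu=\sum_{m\geq2}[\HH_{0,m}]$ is an invariant Maurer--Cartan element. For $n\geq1$ put
\[
\sC(n)=\Big(\prod_{m\geq0}C_*(\HH_{n,m})[-m],\ \partial+[\mu,-]\Big).
\]
This is an $\sM$--$C_*(\FM)$ bimodule. By (M2), its invariant part $\sC^\sigma$ is an $\Mc$--$\sQ$ bimodule.

The fundamental chains $[\HH_n]=\sum_m[\HH_{n,m}]$ lie in $\sC^\sigma$. Kontsevich's list of the codimension one faces of $\HH_{n,m}$ \cite[\S5]{Kon03} says that $c_n\mapsto[\HH_n]$ is a homotopy morphism on $K_{\Lie}$, from $c_n\mapsto[\FM(n)]$ to the Gerstenhaber bracket. We define $l$ and $r$ using $\one=[\HH_1]$.

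\subsection{The homology of the bimodule}

\begin{proposition}\label{torsor}
The maps $l\colon\Mc\to\sC^\sigma$ and $r\colon\sQ\to\sC^\sigma$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
We filter by the \emph{column} $m$. This filtration is complete, and the spectral sequences below degenerate at a finite page, so they converge. The part of $[\mu,-]$ that raises $m$ by one is, up to sign, $b=\sum_{i=0}^{m+1}(-1)^i\delta_i$. Here the $\delta_i$ are the gluings with the point $\HH_{0,2}$, each of which doubles a boundary point. The space $\HH_{1,m}$ is contractible, and the inclusion of the face
\begin{equation}\label{face}
\HH_{1,m}\times\FM(n)\subset\HH_{n,m}
\end{equation}
is a homotopy equivalence.

\emph{Step 1: the complex $\sC$.} By \eqref{face}, each column of $\sC(n)$ has homology $\Ger(n)$, and each $\delta_i$ induces the identity. So $b$ is zero for even $m$ and bijective for odd $m$, and only column $0$ survives. Hence $r\colon C_*(\FM)\to\sC$ is a quasi-isomorphism, and a class is determined by its component in column $0$.

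For $l$ of the cup product, this component is a point. So the cup product matches the class of a point in $\FM(2)$. The bracket matches $[\FM(2)]$, by the equation for $[\HH_2]$. By (M1) and \eqref{match}, the maps $l$ and $r$ induce the same isomorphism $\Ger\to H(\sC)$.

\emph{Step 2: one point with a direction.} Let $L\subset\sC^\sigma(2)$ be the subcomplex of chains supported on the faces $\HH_{1,m}\times S^1$. We claim that $H(L)$ is spanned by $\lambda=r[\FM(2)]$.

A point of $\HH_{1,m}\times S^1$ is a disc with one bulk point and a tangent direction there. Let $\theta_i\in\R/\mathbb Z$ be the angle from this direction to the geodesic towards the boundary point $i$. Let $t\in[0,1]$ be the gap between the geodesics towards $0$ and $1$, with $t=1$ if $m=0$. We will use four facts.
\begin{itemize}
\item The map $\theta_0$ is a homotopy equivalence to $S^1$, and $dt=d\theta_1-d\theta_0$.
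\item The map $\sigma$ permutes the $\theta_i$ cyclically. It also permutes the $m+1$ gaps between consecutive geodesics, whose sum is $1$.
\item Gluing with any $\HH_{0,j}$ preserves $\theta_0$.
\item We have $t\circ\delta_0=0$, and $t\circ\delta_i=t$ for $i\geq1$.
\end{itemize}
By the first two facts, $\sigma$ acts trivially on homology. So column $m$ of $L$ is acyclic for odd $m$, and has the homology of a circle for even $m$.

Let $m$ be even, and let $a$ be an invariant $0$-chain of total mass $1$ in column $m$. Then $t(a)=1/(m+1)$ and $t(ba)=-t(a)$. Choose an invariant $1$-chain $c$ in column $m+1$ with $\partial c=ba$. Since $m+1$ is odd, invariance gives $\int_cd\theta_1=-\int_cd\theta_0$. Therefore
\[
2\int_cd\theta_0=-\int_cdt=-t(ba)=\frac1{m+1}.
\]
The second differential of the class of $a$ is represented by the $1$-cycle $z=\pm bc\pm[\mu_3,a]$ in column $m+2$. The form $d\theta_0$ vanishes on $[\mu_3,a]$, and $bc$ is an alternating sum of an odd number of terms. Thus
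\[
\int_zd\theta_0=\pm\int_cd\theta_0\neq0 .
\]
So for every even $m$, the group $H_0$ of column $m$ cancels the group $H_1$ of column $m+2$. Only $H_1$ of column $0$ remains, and it is represented by $\lambda$.

\emph{Step 3: the complex $\sC^\sigma$.} Write the face \eqref{face} as $(\HH_{1,m}\times S^1)\times Y_n$. By \eqref{rot}, both $\sigma$ and the gluings act only on the first factor. Choosing cycles that represent a basis of $H_*(Y_n)$, we obtain a chain map
\[
L\otimes H_*(Y_n)\to\sC^\sigma(n).
\]
It is a quasi-isomorphism on each column, hence a quasi-isomorphism. It sends $\lambda\otimes y$ to $r([S^1]\times y)$. By Step 2, the map $r\colon\sQ\to\sC^\sigma$ is therefore a quasi-isomorphism.

It follows that $H(\sC^\sigma)\to H(\sC)=\Ger$ is injective with image $\Grav$. By Step 1 and (M3), the map $l$ takes $H(\Mc)$ isomorphically onto the same image.
\end{proof}

Lemma \ref{lift}(a), applied to $\sC^\sigma$ and the map $\beta$ of Corollary \ref{beta}, now gives the following statement. It contains Theorem A.

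\begin{corollary}\label{alpha}
There is a quasi-isomorphism $\alpha\colon\Grav_\infty\to\Mc$ whose Lie part is the Gerstenhaber bracket. There is also a homotopy morphism $F^{\rm ch}$ from $\beta$ to $\alpha$ in $\sC^\sigma$ with Lie part $c_n\mapsto[\HH_n]$.\qed
\end{corollary}

\section{Bimodule maps}\label{s4}

In this section we construct the bimodule maps
\[
\sC^\sigma\xrightarrow{\ W\ }\sN_0\xleftarrow{\ \rho\ }\sN ,
\]
push $F^{\rm ch}$ forward along $W$, and lift it along $\rho$. From the start we let all operations depend on a vector field $B$, which in Section \ref{s5} will be a connection form.

\subsection{Graphs}\label{graphs}
Let $T$ and $D$ be the multivector fields and the multidifferential operators on the formal neighbourhood of $0\in\R^d$, with its constant volume form. Put $T_0=\ker\dv\subset T\subset T[u]$. Let $\mathfrak w$ be the Lie algebra of divergence-free formal vector fields, and let $\mathfrak a\subset\mathfrak w$ consist of the affine ones. For complexes $X$ and $Z$ of $\mathfrak w$-modules, consider the relative Chevalley--Eilenberg complex
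\[
\Op(X,Z)(n)=C^\bullet\big(\mathfrak w,\mathfrak a;\Hom(X^{\otimes n},Z)\big).
\]
We regard a $k$-cochain as an $\mathfrak a$-invariant operation that depends on $k$ copies of an odd variable $B\in\mathfrak w$, and vanishes if one copy lies in $\mathfrak a$. Operations compose by the cup product. The differential $d_{\rm CE}$ replaces $B$ by $-\frac12[B,B]$, and lets $B$ act on the output and on each input.

The operad $\Graphs$ acts on $T$ by placing $B$ at the internal vertices and $\tau_{ab}+\tau_{ba}$ on the edges. This is its usual action on multivector fields twisted by a Maurer--Cartan element \cite{Wil16}. A vector field at a vertex of valence $\geq3$ is differentiated at least twice, so we obtain a map of dg operads $\Graphs\to\Op(T,T)$. The divergence of a product is $\sum_{a,b}\tau_{ab}$ and $\dv B=0$, so $[\dv,\Gamma]=R\Gamma$. Therefore $\sG$ acts $u$-linearly on $(T[u],u\dv)$ and preserves $T_0$.

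\begin{definition}
An \emph{admissible graph} of arity $n$ is a Kontsevich graph with $n$ labelled external bulk vertices and some number $k$ of unlabelled internal ones. Each internal vertex has exponent $0$, no tadpole, exactly one outgoing edge and at least two incoming edges. Graphs with an odd symmetry are set to zero.

Placing $B$ at the internal vertices turns a series of admissible graphs into an element of $\Op(T[u],D)(n)$, for every $d$. Let $\sN(n)$ consist of the series that take values in $D^\sigma$ for all $d$. Let $\rho$ be restriction to inputs in $T_0$, and put $\sN_0=\rho(\sN)$.
\end{definition}

If $e$ edges leave its external vertices, a graph has degree $m+k-e-2\sum_ij_i$. So in a given degree, only finitely many graphs act on inputs of a given type, and only finitely many have a given value of $m+k$.

\begin{lemma}\label{indep}
Admissible graphs are linearly independent as families of operations indexed by $d$. A series vanishes on $T_0$ if and only if each of its graphs has a tadpole or a positive exponent. Moreover $\rho\colon\sN\to\sN_0$ is a map of dg $\Mc$--$\sG$ bimodules.
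\end{lemma}

\begin{proof}
For the moment, allow internal vertices with any number of incoming edges. Number the edges of a graph $\Gamma$, take $d$ at least their number, and put at each vertex $a$ the monomial
\[
u^{j_a}\prod_{s\text{ into }a}y^s\prod_{s\text{ out of }a}\xi_s .
\]
At $y=0$, the graph $\Gamma$ is nonzero on these inputs and every other graph vanishes. The monomial at $a$ is divergence-free unless $a$ has a tadpole. This proves the first two claims. At an internal vertex the monomial is affine when at most one edge enters. Hence a series vanishes on $\mathfrak a$ for all $d$ exactly when it is admissible.

By the Leibniz rule and integration by parts, the differential, the map $\sigma$ and the two actions all turn series of graphs into series of graphs. They preserve vanishing on $\mathfrak a$, so they preserve admissibility. Thus $\sN$ is a bimodule by (M2). Restriction is a bimodule map because $\sG$ preserves $T_0$.
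\end{proof}

\subsection{From chains to graphs}
For a chain $c$ in $\HH_{n,m}$, define an operation on $x_1,\dots,x_n\in T_0$ and functions $f_1,\dots,f_m$ by
\begin{equation}\label{W}
W(c)=\sum_{k\geq0}\frac1{k!}\int_{\pi_k^{-1}c}\exp\Big(\sum_{a\neq b}d\phi_{ab}\,\tau_{ab}\Big)\big(x_1,\dots,x_n,B^{\otimes k};f_1,\dots,f_m\big).
\end{equation}
Here $a$ runs over the bulk points and $b$ over all points. As usual, we multiply the factors and set $\xi=0$ at the end. This is a series of graphs without tadpoles.

\begin{proposition}\label{weights}
Formula \eqref{W} defines a map of dg bimodules $W\colon\sC^\sigma\to\sN_0$, where $\sQ$ acts on $\sN_0$ through $\kappa$.
\end{proposition}

\begin{proof}
\emph{Admissibility.} Suppose that at most one edge enters an internal vertex, and integrate over that point first. The result is zero, for degree reasons if no edge enters and by (V2) if one does.

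\emph{Compositions.} On a face where a cluster has collapsed in the bulk, $d\phi_{ab}$ restricts to the Euclidean form if $a$ and $b$ both lie in the cluster. Otherwise it restricts to the form of the collapsed configuration. On a face where a disc has been glued at a boundary point $i\geq1$, the forms of edges leaving that disc vanish. The forms of edges entering it become forms of edges to $i$. In both cases the exponential factors into two exponentials, and the Leibniz rule shows that $W$ takes insertion and gluing to composition of operations. In particular $W(c\circ_iq)=W(c)\circ_i\kappa(q)$. By (V3), $W(\mu)$ is the product of functions. So $W$ respects the left action of $\sM$, and takes $[\mu,-]$ to $d_{\rm Hoch}$.

\emph{Differential.} The integrand is closed, so by Stokes' formula $W(\partial c)$ is a sum over the faces of the fibres of $\pi_k$. These are of two kinds. In the first, some internal points collapse in the bulk, alone or together with one external point. By (V1) only collisions of two points contribute, and they give the terms $[B,B]$ and $[B,x_i]$ of $d_{\rm CE}$. In the second, $j\geq1$ internal points bubble off in a disc containing at most one of the boundary points $0,\dots,m$. The bubble is $\HH_{j,0}$ or $\HH_{j,1}$, and by (V3) only $\HH_{1,1}$ contributes. It gives $B$ acting on one of the $f_i$ or on the output. Altogether $W(\partial c)=d_{\rm CE}W(c)$.

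\emph{Cyclic symmetry.} It suffices to test on $\R^d$ with compactly supported functions. The functional $\int f_0\,W(c)(f_1,\dots,f_m)\,dy$ is given by \eqref{W} with $f_0$ placed at the boundary point $0$, where $\phi_{a0}=0$. Measuring all angles from the boundary point $1$ instead changes the exponent by
\[
-\sum_ad\phi_{a1}\Big(\sum_b\tau_{ab}-\tau_{aa}\Big).
\]
The operator $\sum_b\tau_{ab}$ produces a total derivative, and $\tau_{aa}$ kills the divergence-free input at $a$. All the $\tau_{ab}$ anticommute, so the functional does not change. Since $\sigma$ also commutes with $\pi_k^{-1}$, we get $W\sigma=\sigma W$.

If $c$ is invariant, averaging the series \eqref{W} over the cyclic groups therefore gives an element of $\sN$ that restricts to $W(c)$. Hence $W(c)\in\sN_0$.
\end{proof}

\subsection{An extension of Willwacher's morphism}

\begin{proposition}\label{acyclic}
The surjection $\rho\colon\sN\to\sN_0$ is a quasi-isomorphism.
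\end{proposition}

\begin{proof}
The differential of $\sN(n)$ is $d_u+d_{\rm Hoch}+d_{\rm CE}$, where $d_u$ is precomposition with $u\dv$. The last two terms raise $m+k$, and the filtration by $m+k$ is complete. So it suffices to show that $\ker\rho$ is acyclic for $d_u$, with $m$ and $k$ fixed. The map $d_u$ commutes with $\sigma$, and taking invariants of a finite group is exact. We may therefore drop the condition of cyclic invariance.

Write $v_i^j$ for an exponent $j$ at the external vertex $i$, and $\epsilon_i$ for a tadpole there. The space of admissible graphs is then
\[
\big(\text{graphs with no tadpoles and all exponents }0\big)\otimes\bigotimes_{i=1}^n\big(\R[v_i]\otimes\Lambda[\epsilon_i]\big).
\]
The coefficient of $u^j$ in $u\dv x$ is the divergence of the coefficient of $u^{j-1}$ in $x$. Thus $d_u$ acts on the $i$-th factor by $v_i^j\mapsto v_i^{j-1}\epsilon_i$ for $j\geq1$, and by zero on the other monomials. The cohomology of that factor is spanned by $1$. By Lemma \ref{indep}, $\ker\rho$ is spanned by the terms with a monomial other than $1$ in some factor. So it is acyclic by the K\"unneth formula.
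\end{proof}

Twisting Willwacher's morphism by $B$ gives the operations
\[
\cU^B(c_n)=\sum_{k\geq0}\frac1{k!}\,\cU_{n+k}(-,\dots,-,B,\dots,B).
\]

\begin{theorem}\label{local}
There is a homotopy morphism $F$ from $\iota$ to $\alpha$ in $\sN$ whose Lie part is $\cU^B$.
\end{theorem}

\begin{proof}
The operations $\cU^B(c_n)$ are cyclically invariant, because $\cU$ is. They are admissible by the first step in the proof of Proposition \ref{weights}. That step applies because the extra factors of $\omega_\Gamma$ do not depend on internal points, which carry neither tadpoles nor powers of $u$. By (V3), we have $\sum_{k\geq1}\cU_k(B,\dots,B)/k!=B$. The $\Lie_\infty$ equations for $\cU$ therefore say that $\cU^B\colon K_{\Lie}\to\sN$ is a homotopy morphism between the two strict brackets.

On $T_0$ only the forms $d\phi_{ab}$ contribute to $\cU^B$, so $\rho\,\cU^B(c_n)=W[\HH_n]$. By Corollary \ref{alpha} and Proposition \ref{weights}, $WF^{\rm ch}$ is thus a homotopy morphism from $\kappa\beta$ to $\alpha$ in $\sN_0$ with Lie part $\rho\,\cU^B$. By Proposition \ref{acyclic} and Lemma \ref{lift}(b), it lifts to a homotopy morphism $F'$ in $\sN$ with Lie part $\cU^B$.

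Let $E$ be as in Corollary \ref{beta}, and let $F$ be the composite of homotopy morphisms
\[
K\to K\circ K\xrightarrow{F'\circ E}\sN\circ\sG\to\sN .
\]
It goes from $\iota$ to $\alpha$. Its Lie part is $\cU^B$, because the Lie part of $E$ is the identity.
\end{proof}

\begin{remark}
Setting $B=0$ proves Theorem B for $\R^d$ with a constant volume form. Each component of the extension is a sum of Kontsevich graphs whose coefficients do not depend on $d$.
\end{remark}

\section{Globalization}\label{s5}

Let $M$ be an oriented $d$-manifold with a volume form. We first recall how Willwacher's morphism is defined on $M$; see the globalization section of \cite{WC12}, which follows \cite{Kon03,Dol05}.

A torsion-free connection preserving the volume form gives volume-preserving formal coordinates around each point of $M$. Let $\mathcal T$ and $\mathcal D$ be the differential forms on $M$ with values in the bundles with fibres $T$ and $D$. In a local unimodular frame their Fedosov differential is $d_{\rm dR}+B$. Here $B$ is a $\mathfrak w$-valued $1$-form satisfying $d_{\rm dR}B+\frac12[B,B]=0$. A change of frame conjugates $B$ by $SL_d$ and adds an $\mathfrak{sl}_d$-valued form to it.

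Taylor expansion in the formal coordinates gives quasi-isomorphisms
\[
j\colon\Tp[u]\to\mathcal T[u],\qquad j\colon\Dp^\sigma\to\mathcal D^\sigma .
\]
These are pullbacks along volume-preserving charts. They therefore respect the Gerstenhaber operations and $\dv$ in the first case, and the composition of operators and $\sigma$ in the second. So they are strict morphisms of $\Grav$-algebras and of $\Mc$-algebras, respectively.

Substituting the form $B$ into $\cU^B$ gives a $\Lie_\infty$ quasi-isomorphism $\mathcal T[u]\to\mathcal D^\sigma$. Willwacher's morphism $\cU^M\colon\Tp[u]\to\Dp^\sigma$ is obtained by inverting $j$ up to homotopy. That is, there is a $\Lie_\infty$ morphism
\[
h\colon\Tp[u]\to\mathcal D^\sigma[t,dt],\qquad h|_{t=0}=j\,\cU^M,\qquad h|_{t=1}=\cU^Bj .
\]
The proof below applies to every $\cU^M$ with this property.

\begin{proof}[Proof of Theorem B]
Substitute the form $B$ into the operations of $\sG$ and $\sN$. The results do not depend on the frame, since these operations are $SL_d$-equivariant and vanish on $\mathfrak{sl}_d\subset\mathfrak a$. By the Maurer--Cartan equation, substitution turns $d_{\rm CE}$ into the commutator with the Fedosov differential. So $\sG$ acts on $\mathcal T[u]$, and we have a bimodule map $\sN\to\Hom(\mathcal T[u]^{\otimes\bullet},\mathcal D^\sigma)$. The suboperad $\Grav\subset\sG$ involves no internal vertices, so it acts in the standard way. By Theorem \ref{local}, we obtain a $\Grav_\infty$ morphism
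\[
Fj\colon\Tp[u]\to\mathcal D^\sigma
\]
with Lie part $\cU^Bj$.

Consider the $\Mc$-algebra
\[
Z=\{(P,\gamma)\in\Dp^\sigma\times\mathcal D^\sigma[t,dt]\ :\ \gamma|_{t=0}=jP\}.
\]
Evaluation of $\gamma$ at $t=1$ is a surjective morphism $Z\to\mathcal D^\sigma$. It is a quasi-isomorphism because $j$ is. The pair $(\cU^M,h)$ is a $\Lie_\infty$ morphism $\Tp[u]\to Z$ that lifts the Lie part of $Fj$. Apply Lemma \ref{lift}(b) to the map of $\Mc$--$\Grav$ bimodules
\[
\Hom(\Tp[u]^{\otimes\bullet},Z)\to\Hom(\Tp[u]^{\otimes\bullet},\mathcal D^\sigma).
\]
It extends $(\cU^M,h)$ to a $\Grav_\infty$ morphism $\Tp[u]\to Z$. Composing with the projection $Z\to\Dp^\sigma$ gives a $\Grav_\infty$ morphism with Lie part $\cU^M$. Its first component is that of $\cU^M$, so it is a quasi-isomorphism.
\end{proof}

\end{document}
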